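\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\sh{\mathrm{sh}}
\newcommand\Des{\mathrm{Des}}
\newcommand\lis{\mathrm{lis}}
\newcommand\lds{\mathrm{lds}}
\newcommand\rev{\mathrm{rev}}
\newcommand\evac{\mathrm{evac}}

\begin{document}

\title[Skew orders on tableaux]{Skew weak and chain orders on standard Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ta\c{s}k{\i}n extended the Kazhdan--Lusztig and geometric orders on standard Young tableaux to skew tableaux with a fixed inner shape $\mu$. She conjectured that the weak order extends in the same way. We prove three results.
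\begin{enumerate}
\item[$\bullet$] The weak order extends if and only if $\mu$ has at most two corners, so the conjecture is false. The chain order extends if and only if $\mu$ is a rectangle.
\item[$\bullet$] The weak order interval describing a product in the Poirier--Reutenauer algebra depends only on the shapes of the factors when these have at most two corners. This fails for every other shape.
\item[$\bullet$] For every $\mu$, and for a class of skew orders that includes all those coming from the four orders, we find the homotopy type of every interval that starts at $\hat0$ or ends at $\hat1$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

In \cite{T06}, Ta\c{s}k{\i}n studied four partial orders on the set $SYT_n$ of standard Young tableaux with $n$ cells: the weak order of Melnikov \cite{Me1}, the Kazhdan--Lusztig ($KL$) order, the geometric order and the chain order. The first is the weakest of the four and the last is the strongest. She showed that their intervals describe the product in the Hopf algebra of Poirier and Reutenauer \cite{PR}, and that their proper parts are homotopy spheres. She also found the homotopy type of the corresponding orders on skew tableaux \cite[Theorem 1.3]{T06}. This last theorem concerns only the $KL$ and geometric orders, for the following reason.

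Fix a partition $\mu$ of $k$, and let $SYT^\mu_n$ be the set of standard skew tableaux with $n$ cells and inner shape $\mu$. For a standard tableau $R$ of shape $\mu$ and $U\in SYT_n^\mu$, let $R\sqcup U\in SYT_{k+n}$ be obtained by adding $k$ to the entries of $U$ and filling $\mu$ with $R$. An order $\le$ on tableaux induces an order on $SYT_n^\mu$:
$$
U\le^R V \iff R\sqcup U\le R\sqcup V .
$$
We say that $\le$ has the {\it inner tableau translation property at $\mu$} if, for every $n$, the order $\le^R$ does not depend on $R$. This is what is needed to speak of {\it the} skew order on $SYT^\mu_n$.

The $KL$ and geometric orders have this property at every $\mu$, by results of Vogan \cite{Vo} and Melnikov \cite{Me3}; see \cite[Theorem 6.4]{T06}. For the weak order the question was raised in \cite[Remark 9.3]{T06}, and a positive answer was conjectured in \cite[Conjecture 1.1]{T13}. The latter paper proves the conjecture when $\mu$ is a hook, has two rows, or has two columns, and reports a computer check for $k+n\le 9$. The chain order is known to fail at $\mu=(2,1)$ \cite[Remark 9.3]{T06}. Karaali, Senturia and Ta\c{s}k{\i}n \cite{KST} remark that this difficulty does not arise for $(2,2)$.

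Our first result, proved in Section~\ref{sec-translation}, settles the question for both orders and all shapes. A {\it corner} of $\mu$ is a removable cell, so the number of corners is the number of distinct parts.

\begin{theorem}\label{thm-translation}
Let $\mu$ be a partition.
\begin{enumerate}
\item[(i)] The weak order has the inner tableau translation property at $\mu$ if and only if $\mu$ has at most two corners.
\item[(ii)] The chain order has this property at $\mu$ if and only if $\mu$ has at most one corner.
\end{enumerate}
Moreover, if $\mu$ has at least three corners and $n\ge 8$, then the posets $(SYT_n^\mu,\le^R_{weak})$, for $R$ of shape $\mu$, are not all isomorphic.
\end{theorem}

The second result concerns products. By \cite[Theorem 1.1]{T06}, the product $R\ast Z$ in the Poirier--Reutenauer algebra is the sum of the elements of an interval of the weak order, which we denote by $I(R,Z)$. It was observed in \cite[\S3.2]{T13} that the conjecture would make this poset depend only on the shapes of $R$ and $Z$. In Section~\ref{sec-product} we prove the following.

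\begin{theorem}\label{thm-product}
If $\sh(R)=\sh(R')$ and $\sh(Z)=\sh(Z')$, and both shapes have at most two corners, then $I(R,Z)\cong I(R',Z')$. If $\mu$ has at least three corners, then there are $R,R'$ of shape $\mu$ and $Z\in SYT_8$ with $I(R,Z)\not\cong I(R',Z)$.
\end{theorem}

Although the conjecture fails, there is a canonical skew weak order for every $\mu$. Write $U\le_\mu V$ if $U\le^R_{weak}V$ for all $R$ of shape $\mu$. We will see in Proposition~\ref{prop-positive} that $\le_\mu$ is itself one of the orders $\le^R_{weak}$, namely the one where $R$ is filled row by row.

The third result is about homotopy types, and needs no translation property. Let $\mu$ have $\gamma$ corners, and number its addable cells $0,1,\ldots,\gamma$ from top to bottom. For $U\in SYT_n^\mu$, let $r(U)$ be the number of the cell containing $1$, and put
$$
\varphi(U)=(r(U),\Des(U))\ \in\ L:=\{0<1<\cdots<\gamma\}\times 2^{[n-1]} .
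$$
Call a partial order on $SYT_n^\mu$ {\it admissible} if it contains $\le_\mu$ and makes $\varphi$ order preserving. The order $\le^R$ is admissible for every $R$ and every order $\le$ between the weak and chain orders.

For $(r,D)\in L$, define $M(r,D)\in SYT_n^\mu$ as follows. Put $1$ in the addable cell numbered $r$. Having placed $i$, put $i+1$ at the end of the next row down if $i\in D$, and at the end of the first row if $i\notin D$.

\begin{theorem}\label{thm-homotopy}
Give $SYT^\mu_n$ any admissible order. It has least element $\hat0=M(0,\varnothing)$ and greatest element $\hat1=M(\gamma,[n-1])$. For $U\neq\hat0$, the open interval $(\hat0,U)$ is homotopy equivalent to
$$
\begin{cases}
\text{a sphere of dimension } r+|D|-2 & \text{if } U=M(r,D) \text{ with } r\le 1,\\
\text{a point} & \text{otherwise.}
\end{cases}
$$
The M\"obius function of $[\hat0,U]$ is accordingly $(-1)^{r+|D|}$ or $0$. The intervals $(U,\hat1)$ are obtained from these by transposition.
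\end{theorem}

This is proved in Section~\ref{sec-homotopy}. Taking $U=\hat1$ gives an $(n-3)$-sphere for empty $\mu$, an $(n-2)$-sphere for a nonempty rectangle, and a point in all other cases. Thus Theorem~\ref{thm-homotopy} contains the homotopy types found in \cite[Theorems 1.2 and 1.3]{T06}. It also contains \cite[Proposition 7.1]{T06}, without the hypothesis there that the order extends from segments.

\section{Definitions}\label{sec-definitions}

\subsection{Words and tableaux}
A {\it word} is a finite sequence of distinct integers. Tableaux are drawn in English notation, and we standardize words and tableaux without comment. We write $P(u)$ and $Q(u)$ for the Robinson--Schensted insertion and recording tableaux of $u$, and $\sh(u)$ for their shape. Knuth equivalence is written $\equiv$. The {\it row word} $\rho(T)$ reads the rows of $T$ from left to right, starting with the bottom row. The set $\Des(T)$ consists of those $i$ for which $i+1$ is in a lower row than $i$.

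A {\it segment} is an interval of integers. For a segment $J$, let $u_J$ be the subword of $u$ formed by the letters in $J$, and let $T_J=P(\rho(T)_J)$. The notations $u_{<h}$, $u_{\le h}$ and $T_{\le h}$ have the corresponding meaning. The {\it rectification} of a skew tableau $U$ is $P(\rho(U))$.

For a word or tableau $z$, let $G_t(z)$ be the sum of the first $t$ parts of $\sh(z)$, with $G_0=0$. The lengths of a longest increasing and a longest decreasing subsequence of $u$ are $\lis(u)$ and $\lds(u)$. Finally, $u^{\rev}$ is $u$ read backwards, and $u^\#$ is obtained from $u^{\rev}$ by reversing the order of the alphabet.

\subsection{The orders}

\begin{definition}
A {\it witness} for a pair of tableaux $(S,T)$ is a pair of words
$$
u=x\,a\,b\,y,\qquad w=x\,b\,a\,y ,
$$
where $a<b$ are letters, $x,y$ are words, $P(u)=S$ and $P(w)=T$. We call $b$ its {\it top letter}. The {\it weak order} $\le_{weak}$ is the reflexive and transitive closure of the relation ``$(S,T)$ has a witness''.
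\end{definition}

An {\it inversion} of a word is a pair of letters of which the larger comes first. If every inversion of a permutation $u$ is an inversion of $w$, then $u\le w$ in the weak Bruhat order, and so $P(u)\le_{weak}P(w)$.

\begin{definition}
As in \cite[Definition 2.1]{T06}, the {\it chain order} is given by $S\le_{chain}T$ if $G_t(S_J)\ge G_t(T_J)$ for all $t$ and all segments $J$.
\end{definition}

For the $KL$ and geometric orders we refer to \cite[\S2]{T06}. We use only that each lies between the weak and chain orders.

\section{Known properties}\label{sec-known}

The following facts are classical; see \cite[Chapter 3]{Sa} and \cite[Appendix 1]{St}.

\begin{lemma}\label{lem-rsk}
Let $u,v$ be words.
\begin{enumerate}
\item[(a)] We have $u\equiv v$ if and only if $P(u)=P(v)$, and $\equiv$ is compatible with concatenation. Also $P(u_J)=P(u)_J$ for every segment $J$.
\item[(b)] {\rm (Greene \cite{Gr})} $G_t(u)$ is the largest size of a union of $t$ increasing subsequences of $u$. The same holds for columns and decreasing subsequences.
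\item[(c)] $i\in\Des(P(u))$ if and only if $i+1$ precedes $i$ in $u$.
\item[(d)] $P(u^{\rev})=P(u)^t$, $P(u^\#)=P(u)^{\evac}$ and $Q(u^\#)=Q(u)^{\evac}$, where $\evac$ is evacuation. In particular $\sh(u^\#)=\sh(u)$.
\item[(e)] $Q(u)=P(u^{-1})$ for a permutation $u$.
\item[(f)] For $T$ of straight shape, $P(\rho(T))=T$, and $Q(\rho(T))$ depends only on $\sh(T)$.
\end{enumerate}
\end{lemma}

We also need a basic property of dual equivalence (cf.\ Haiman \cite{Ha}).

\begin{lemma}\label{lem-substitution}
Let $u'$ be obtained from $u$ by permuting the letters of a segment $J$ among their positions, in such a way that $Q(u'_J)=Q(u_J)$. Then $Q(u'_K)=Q(u_K)$ for every segment $K\supseteq J$.
\end{lemma}

\begin{proof}
List the positions in $u$ of the letters of $K$, taking the letters in increasing order. By Lemma~\ref{lem-rsk}(e), this list has insertion tableau $Q(u_K)$, up to standardization. The letters of $J$ contribute a factor of the list, and passing to $u'$ replaces that factor by a Knuth equivalent one.
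\end{proof}

The next proposition collects results from \cite[Corollary 3.1, Propositions 3.3 and 3.5]{T06}.

\begin{proposition}\label{prop-known}
Let $\le$ be the weak order or the chain order.
\begin{enumerate}
\item[(a)] The order restricts to segments: $S\le T$ implies $S_J\le T_J$.
\item[(b)] Transposition reverses the order, and evacuation preserves it.
\item[(c)] If $S\le_{weak}T$ and $S\ne T$, then $\sh(S)$ strictly dominates $\sh(T)$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem~\ref{thm-translation}}\label{sec-translation}

Throughout this section $\mu$ is a partition of $k$.

\subsection{The weak order and shapes with at most two corners}
Witnesses with top letter larger than $k$ can be moved from one inner tableau to another (cf.\ \cite[Lemma 4.1]{T13}).

\begin{lemma}\label{lem-outer}
If $(R\sqcup U,R\sqcup V)$ has a witness with top letter $b>k$, then $(R'\sqcup U,R'\sqcup V)$ has a witness for every $R'$ of shape $\mu$.
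\end{lemma}

\begin{proof}
Let $(u,w)$ be the witness. Since $b>k$, the subwords $u_{\le k}$ and $w_{\le k}$ are the same word $v$, and $P(v)=R$. Let $v'$ be the permutation with $P(v')=R'$ and $Q(v')=Q(v)$. Write $v'$ in place of $v$ in both $u$ and $w$, obtaining $u'$ and $w'$. Then $w'$ arises from $u'$ by moving $b$ to the left past one smaller letter.

By Lemma~\ref{lem-substitution}, $\sh(u'_{\le j})=\sh(u_{\le j})$ for all $j\ge k$. Hence $P(u')=R'\sqcup U$, and in the same way $P(w')=R'\sqcup V$.
\end{proof}

We therefore look for witnesses whose top letter is as large as possible. Call a witness for $(S,T)$ {\it extremal} if no witness for $(S,T)$ has a larger top letter. The next proof moves the exchanged letters through a row; special cases of this step occur in \cite[\S4]{T13}.

\begin{lemma}\label{lem-extremal}
If $S\ne T$ and $(xaby,\,xbay)$ is an extremal witness for $(S,T)$, then
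$$
\lis(x_{<b})=\lis(x_{<a})\qquad\text{and}\qquad \lds(y_{<b})=\lds(y_{<a}).
$$
\end{lemma}

\begin{proof}
Let $\sigma$ be the first row of $P(x)$, so that $x\equiv x'\sigma$ for some word $x'$. For every $h$, the number of entries of $\sigma$ smaller than $h$ is $\lis(x_{<h})$. Suppose that the first equality fails. Then the least entry $a'$ of $\sigma$ larger than $a$ exists and satisfies $a'<b$.

Insert $a$ and $b$ into the row $\sigma$, in either order. In both orders $a$ bumps $a'$, while $b$ bumps the least entry $b'$ of $\sigma$ larger than $b$, if there is one. Both orders leave the same row $\sigma'$.

If $b'$ does not exist, then $\sigma ab\equiv a'\sigma'\equiv\sigma ba$, which gives $S=T$. If $b'$ exists, then
$$
xaby\equiv x'\,a'b'\,\sigma'y,\qquad xbay\equiv x'\,b'a'\,\sigma'y .
$$
This is a witness for $(S,T)$ with top letter $b'>b$. Both cases contradict the hypotheses.

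Reversal of words is a bijection from the witnesses for $(S,T)$ to those for $(T^t,S^t)$, and it keeps the top letter. So the second equality follows from the first, applied to $(y^{\rev}ab\,x^{\rev},\,y^{\rev}ba\,x^{\rev})$.
\end{proof}

\begin{lemma}\label{lem-longest}
Let $(u,w)$ be an extremal witness for $(S,T)$, where $S\neq T$, and let $b$ be its top letter. Suppose that $h\ge b$ and $S_{\le h}=T_{\le h}$. Then $b$ lies on no longest increasing subsequence of $w_{\le h}$, and on no longest decreasing subsequence of $u_{\le h}$.
\end{lemma}

\begin{proof}
Write $u=xaby$ and $w=xbay$. An increasing subsequence of $w_{\le h}$ through $b$ has the form $\xi b\eta$, with $\xi$ in $x_{<b}$ and $\eta$ in $y$. By Lemma~\ref{lem-extremal}, $x_{<a}$ has an increasing subsequence $\xi'$ at least as long as $\xi$. Then $\xi'ab\eta$ is a strictly longer increasing subsequence of $u_{\le h}$. Since $\lis(u_{\le h})=\lis(w_{\le h})$, the subsequence $\xi b\eta$ was not a longest one.

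Similarly, a decreasing subsequence $\xi b\eta$ of $u_{\le h}$ has $\xi$ in $x$ and $\eta$ in $y_{<b}$. It yields a strictly longer decreasing subsequence $\xi ba\eta'$ of $w_{\le h}$, with $\eta'$ in $y_{<a}$.
\end{proof}

Let $R_\mu$ be the tableau of shape $\mu$ with $1,\ldots,\mu_1$ in its first row, the next $\mu_2$ integers in its second row, and so on.

\begin{proposition}\label{prop-positive}
Let $R$ have shape $\mu$. If $\mu$ has at most two corners, or if $R=R_\mu$, then the orders $\le^R_{weak}$ and $\le_\mu$ coincide.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-known}(a), every tableau between $R\sqcup U$ and $R\sqcup V$ has inner tableau $R$. So it is enough to treat distinct tableaux $S=R\sqcup U$ and $T=R\sqcup V$ that have a witness. Take an extremal witness $(u,w)$, with top letter $b$. By Lemma~\ref{lem-outer} it suffices to show that $b>k$. Assume that $b\le k$.

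\medskip\noindent
{\it Case 1: $\mu$ has at most two corners.} Let $\mu$ have $\ell$ rows, of which $p$ have length $\mu_1$, and put $d=\mu_\ell$. Then $k=p\mu_1+(\ell-p)d$. Both $u_{\le k}$ and $w_{\le k}$ have shape $\mu$. By Greene's theorem, $w_{\le k}$ has $p$ disjoint increasing subsequences of the greatest possible length $\mu_1$. Likewise $u_{\le k}$ has $d$ disjoint decreasing subsequences of the greatest possible length $\ell$.

An increasing subsequence of $w$ is also one of $u$, so it shares at most one letter with any decreasing subsequence of $u$. Our $p+d$ subsequences therefore cover at least
$$
p\mu_1+d\ell-pd=k
$$
letters. One of them contains $b$, which contradicts Lemma~\ref{lem-longest} with $h=k$.

\medskip\noindent
{\it Case 2: $R=R_\mu$.} The letter $b$ is in the last row of $R_{\le b}$, say in row $\ell$ and column $d$. The first $d$ columns of $R_{\le b}$ contain $d\ell$ cells, and those of $R_{<b}$ contain $d\ell-1$. By Greene's theorem, $u_{\le b}$ has $d$ disjoint decreasing subsequences of the greatest possible length $\ell$, and they cannot all avoid $b$. This contradicts Lemma~\ref{lem-longest} with $h=b$.
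\end{proof}

The covering in Case 1 is an instance of the orthogonal families of chains and antichains of Frank \cite{Fr}.

\subsection{The chain order and rectangles}

\begin{proposition}\label{prop-rectangle}
If $\mu$ is a rectangle, then $\le^R_{chain}$ does not depend on $R$.
\end{proposition}

\begin{proof}
In comparing $R\sqcup U$ with $R\sqcup V$, segments inside $[1,k]$ impose no condition. Segments inside $[k+1,k+n]$ impose conditions that do not involve $R$. It remains to study the segments $[i,j]$ with $i\le k<j$.

\medskip\noindent
{\it Step 1: the shape of $(R\sqcup U)_{[i,j]}$ depends on $R$ only through $\nu=\sh(R_{<i})$.}
Let $R$ and $R'$ give the same $\nu$. The words $\rho(R\sqcup U)_{[i,j]}$ and $\rho(R'\sqcup U)_{[i,j]}$ differ by a permutation of the letters of $[i,k]$ among their positions. Their subwords $v,v'$ on these letters are row words of standard fillings of $\mu/\nu$.

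Since $\mu$ is a rectangle, a half turn takes $\mu/\nu$ to a straight shape, and $v^\#$ and $(v')^\#$ are row words of tableaux of that shape. Parts (f) and (d) of Lemma~\ref{lem-rsk} give $Q(v)=Q(v')$. The claim follows from Lemma~\ref{lem-substitution}.

\medskip
Fix $t$ and $j>k$. For $\nu\subseteq\mu$ we may now define
$$
g_U(\nu)=G_t\big((R\sqcup U)_{[\,|\nu|+1,\,j\,]}\big),
$$
using any $R$ with $\sh(R_{\le|\nu|})=\nu$.

\medskip\noindent
{\it Step 2: a rounding formula.} Let $1\le e<k$, and let $\nu^-\subset\nu\subset\nu^+$ be the shapes of $R_{\le e-1}$, $R_{\le e}$ and $R_{\le e+1}$. We claim that
\begin{equation}\label{eq-round}
g_U(\nu)=
\begin{cases}
\big\lfloor \frac12\big(g_U(\nu^-)+g_U(\nu^+)\big)\big\rfloor & \text{if } e\notin\Des(R),\\[3pt]
\big\lceil \frac12\big(g_U(\nu^-)+g_U(\nu^+)\big)\big\rceil & \text{if } e\in\Des(R).
\end{cases}
\end{equation}
Put $z=\rho(R\sqcup U)_{[e,j]}$. The letters $e$ and $e+1$ of $z$ become the two largest letters $N$ and $N-1$ of $z^\#$. Let $\varepsilon=1$ if $N$ is in the first $t$ rows of $P(z^\#)$, and $\varepsilon=0$ otherwise. Define $\varepsilon'$ in the same way for $N-1$. By parts (a) and (d) of Lemma~\ref{lem-rsk},
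$$
g_U(\nu^-)=g_U(\nu)+\varepsilon,\qquad g_U(\nu^+)=g_U(\nu)-\varepsilon' .
$$
By part (c), $e\in\Des(R)$ exactly when $N$ is in a lower row of $P(z^\#)$ than $N-1$. So $\varepsilon\le\varepsilon'$ if $e\in\Des(R)$, and $\varepsilon\ge\varepsilon'$ otherwise. This proves \eqref{eq-round}.

\medskip\noindent
{\it Step 3.} Any two standard tableaux of shape $\mu$ are joined by a sequence of standard tableaux in which each step interchanges two entries $e$ and $e+1$. Let $R'$ arise from $R$ by one such step, and suppose that $U\le^R_{chain}V$. Then $g_U(\nu)\ge g_V(\nu)$ for all the shapes $\nu=\sh(R_{\le i})$, $0\le i\le k$.

The only new shape for $R'$ is $\sh(R'_{\le e})$. Formula \eqref{eq-round} for $R'$ expresses the values of $g_U$ and $g_V$ at this shape by one and the same nondecreasing function of their values at two old shapes. So the inequality holds at the new shape too. As $t$ and $j$ were arbitrary, $U\le^{R'}_{chain}V$.
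\end{proof}

\subsection{Two examples}

\begin{example}\label{ex-weak}
We show that the weak order fails at $\mu=(3,2,1)$. The words
$$
\begin{aligned}
u&=3\ \,2\ \,7\ \,9\ \,\underline{4\ \,6}\ \,11\ \,10\ \,8\ \,1\ \,14\ \,13\ \,12\ \,5,\\
w&=3\ \,2\ \,7\ \,9\ \,\underline{6\ \,4}\ \,11\ \,10\ \,8\ \,1\ \,14\ \,13\ \,12\ \,5
\end{aligned}
$$
are a witness for the tableaux
$$
S=\begin{array}{ccccc}
\mathbf1&\mathbf4&\mathbf5&8&12\\ \mathbf2&\mathbf6&9&10&13\\ \mathbf3&7\\ 11&14
\end{array}
\qquad\text{and}\qquad
T=\begin{array}{ccccc}
\mathbf1&\mathbf4&\mathbf5&10&12\\ \mathbf2&\mathbf6&8&13\\ \mathbf3&9&14\\ 7&11
\end{array}.
$$
Thus $S\le_{weak}T$. These tableaux have the same inner tableau, shown in bold. They also satisfy $S_{[7,14]}=T_{[7,14]}$, because $u_{[7,14]}=w_{[7,14]}$. Replace the inner tableau to get
$$
S'=\begin{array}{ccccc}
\mathbf1&\mathbf3&\mathbf5&8&12\\ \mathbf2&\mathbf4&9&10&13\\ \mathbf6&7\\ 11&14
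\end{array}
\qquad\text{and}\qquad
T'=\begin{array}{ccccc}
\mathbf1&\mathbf3&\mathbf5&10&12\\ \mathbf2&\mathbf4&8&13\\ \mathbf6&9&14\\ 7&11
\end{array}.
$$

Suppose that $S'\le_{weak}T'$. The two shapes have partial sums $(5,10,12,14)$ and $(5,9,12,14)$, so no partition lies strictly between them in dominance order. By Proposition~\ref{prop-known}(c), no tableau lies strictly between $S'$ and $T'$. Hence $(S',T')$ has a witness.

Restrict this witness to the segment $[4,9]$. We get two words that are equal or differ by one exchange of adjacent letters. Their insertion tableaux are
$$
S'_{[4,9]}=P(674958)=\begin{array}{ccc}4&5&8\\6&7&9\end{array},
\qquad
T'_{[4,9]}=P(769485)=\begin{array}{cc}4&5\\6&8\\7&9\end{array}.
$$
The Knuth classes of these two tableaux are
$$
\begin{aligned}
&\{679458,\ 674958,\ 674598,\ 647958,\ 647598\},\\
&\{796845,\ 796485,\ 769845,\ 769485,\ 764985\}.
\end{aligned}
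$$
A word of the first class differs from a word of the second in both its first and its last letter. One adjacent exchange cannot achieve this. Therefore $S'\not\le_{weak}T'$.
\end{example}

\begin{example}\label{ex-chain}
The chain order fails at $\mu=(2,1)$. The following tableaux are from \cite[Remark 9.3]{T06}:
$$
\begin{array}{ccc}\mathbf1&\mathbf2&5\\ \mathbf3&4\\6\end{array}
\le_{chain}
\begin{array}{ccc}\mathbf1&\mathbf2&5\\ \mathbf3&6\\4\end{array},
\qquad
\begin{array}{ccc}\mathbf1&\mathbf3&5\\ \mathbf2&4\\6\end{array}
\not\le_{chain}
\begin{array}{ccc}\mathbf1&\mathbf3&5\\ \mathbf2&6\\4\end{array}.
$$
On the segment $[2,6]$ the second pair has shapes $(3,1,1)$ and $(3,2)$.
\end{example}

\subsection{Inserting rows and columns}
We now carry these examples to larger shapes. Fix $p\ge1$. For a word $z$, let $\beta$ be an increasing word of $p$ new letters, all smaller than the letters of $z$. A {\it padding} $\pi$ is one of the operations $z\mapsto z\beta$ and $z\mapsto\beta^{\rev}z$. By Lemma~\ref{lem-rsk}(a) it induces an operation on tableaux.

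An increasing subsequence of $z\beta$ lies in $z$ or in $\beta$. So Greene's theorem gives
\begin{equation}\label{eq-pad}
G_t(z\beta)=\max\{G_t(z),\,G_{t-1}(z)+p\}.
\end{equation}
In other words, the first padding inserts a row of length $p$ into $\sh(z)$. By reversal, the second inserts a column of length $p$. We write $\pi$ for these operations on shapes as well.

\begin{lemma}\label{lem-pad}
Let $\pi$ be a padding.
\begin{enumerate}
\item[(a)] $\pi(R\sqcup U)=\pi(R)\sqcup U^\pi$, where $U^\pi\in SYT_n^{\pi(\mu)}$ does not depend on $R$ and has the same rectification as $U$.
\item[(b)] In the weak order and in the chain order, $S\le T$ if and only if $\pi(S)\le\pi(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a tableau $W$ we have $\sh(\pi(W)_{\le p+j})=\pi(\sh(W_{\le j}))$ for all $j$. Also, padding does not change the subword formed by the old letters. This gives (a).

In (b), the ``if'' part follows by restricting to the old letters. For the converse in the weak order, pad the witnesses. For the converse in the chain order, transposition reduces us to $\pi(z)=z\beta$. A segment made only of new letters, or only of old letters, causes no difficulty. On any other segment, the restricted words are paddings of initial segments of $S$ and $T$ by a final part of $\beta$. The required inequalities then follow from \eqref{eq-pad}.
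\end{proof}

Deleting a repeated row or a repeated column from a shape does not change its number of corners. A shape with neither is a staircase $(\gamma,\gamma-1,\ldots,1)$, and deleting the first row of a staircase gives the next smaller one. Hence every shape with at least three corners is obtained from $(3,2,1)$ by inserting rows and columns. Likewise every shape with at least two corners is obtained from $(2,1)$.

\begin{proposition}\label{prop-negative}
Let $\mu$ have at least three corners, and let $n\ge8$. There are a tableau $R$ of shape $\mu$, and $U,V\in SYT_n^\mu$ with the same rectification, such that $U\le^R_{weak}V$ but $U\not\le_\mu V$.
\end{proposition}

\begin{proof}
For $n=8$, apply a suitable sequence of paddings to the four tableaux of Example~\ref{ex-weak}, and use Lemma~\ref{lem-pad}. For $n>8$, add $n-8$ larger letters at the end of the first row of all four tableaux. This appends the same increasing word to both words of the witness. So the relation persists, and the rectifications remain equal. The non-relation persists by Proposition~\ref{prop-known}(a).
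\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-translation}]
Part (i) follows from Propositions~\ref{prop-positive} and~\ref{prop-negative}. Part (ii) follows from Proposition~\ref{prop-rectangle}, and from Example~\ref{ex-chain} together with Lemma~\ref{lem-pad}.

For the last assertion, take $R$ as in Proposition~\ref{prop-negative}. Then $\le^R_{weak}$ strictly contains $\le_\mu$, which equals $\le^{R_\mu}_{weak}$ by Proposition~\ref{prop-positive}. These two finite posets have different numbers of comparable pairs, so they are not isomorphic.
\end{proof}

\section{Proof of Theorem~\ref{thm-product}}\label{sec-product}

Let $R\in SYT_k$ have shape $\mu$, and let $Z\in SYT_n$. By \cite[Theorem 4.2]{T06} and its proof, $I(R,Z)$ consists of the tableaux $W$ with $W_{[1,k]}=R$ and $W_{[k+1,k+n]}=Z$. Hence
\begin{equation}\label{eq-interval}
I(R,Z)\cong\big(\{U\in SYT_n^\mu : U\text{ has rectification }Z\},\ \le^R_{weak}\big),
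\end{equation}
and the underlying set on the right does not depend on $R$. By Lemma~\ref{lem-rsk}(d) and Proposition~\ref{prop-known}(b), evacuation gives an isomorphism
\begin{equation}\label{eq-evac}
I(R,Z)\cong I(Z^{\evac},R^{\evac}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-product}]
Suppose that both shapes have at most two corners. Using \eqref{eq-interval} with Theorem~\ref{thm-translation}(i), and \eqref{eq-evac}, we get
$$
I(R,Z)\cong I(R',Z)\cong I(Z^{\evac},(R')^{\evac})\cong I((Z')^{\evac},(R')^{\evac})\cong I(R',Z').
$$

Now let $\mu$ have at least three corners. Take $R,U,V$ from Proposition~\ref{prop-negative} with $n=8$, and let $Z$ be the common rectification of $U$ and $V$. On the set in \eqref{eq-interval}, the order $\le^R_{weak}$ strictly contains $\le^{R_\mu}_{weak}$. So $I(R,Z)$ has more comparable pairs than $I(R_\mu,Z)$.
\end{proof}

\section{Proof of Theorem~\ref{thm-homotopy}}\label{sec-homotopy}

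First let $\le$ be any order between the weak and chain orders. Then $\le^R$ contains $\le_\mu$. The chain condition on the segment $[1,k+1]$ shows that $r$ is order preserving, and the conditions on the segments $[k+i,k+i+1]$ show that $\Des$ is order preserving. So $\le^R$ is admissible, as claimed in the introduction.

We will show that $M$ is left adjoint to $\varphi$. For ordinary descent sets this way of computing homotopy types and M\"obius functions is well known; see \cite[\S9]{BW}, \cite{AS} and \cite[\S5]{T06}. The point here is that it still works after recording the cell of the first letter.

\begin{lemma}\label{lem-adjoint}
We have $\varphi(M(r,D))=(r,D)$. If $(r,D)\le\varphi(U)$ in $L$, then $M(r,D)\le_\mu U$.
\end{lemma}

\begin{proof}
The first statement is immediate from the construction. For the second, let $R$ be any tableau of shape $\mu$, with rows $\sigma_1,\ldots,\sigma_\ell$ from top to bottom. Let the addable cell numbered $r$ be in row $s$.

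Cut $[k+1,k+n]$ into segments, separating $k+i$ from $k+i+1$ exactly when $i\notin D$. Let $B_1,\ldots,B_q$ be the decreasing words on these segments, starting with the smallest segment. Put
$$
z=\sigma_\ell\cdots\sigma_s\;B_1\;\sigma_{s-1}\cdots\sigma_1\;B_2\cdots B_q .
$$

Inserting a decreasing word of $p$ large letters into a tableau adds one of them at the end of each of the first $p$ rows, in increasing order. Apply this to the prefix $\sigma_\ell\cdots\sigma_sB_1$, and replace that prefix by the row word of its insertion tableau. Row $s$ of $\mu$ has an addable cell. So the part of $z$ before $B_2$ becomes the row word of a standard tableau, namely $R$ with the letters of $B_1$ added in rows $s,s+1,\ldots$. Inserting $B_2,\ldots,B_q$ now gives $P(z)=R\sqcup M(r,D)$.

The inversions of $z$ are of three kinds:
\begin{enumerate}
\item[(1)] the inversions of $\rho(R)$;
\item[(2)] the pairs of letters in a common word $B_i$;
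\item[(3)] the pairs formed by a letter of $B_1$ and a letter in rows $1,\ldots,s-1$ of $R$.
\end{enumerate}
Each of these is an inversion of $\rho(R\sqcup U)$. This is clear for (1), and for (2) it follows from $D\subseteq\Des(U)$. For (3), the conditions $r\le r(U)$ and $D\subseteq \Des(U)$ put every letter of $B_1$ in row $s$ or lower of $R\sqcup U$. Hence $R\sqcup M(r,D)\le_{weak}R\sqcup U$ for every $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-homotopy}]
Let $\preceq$ be admissible. By Lemma~\ref{lem-adjoint}, for all $p\in L$ and $U\in SYT_n^\mu$,
$$
M(p)\preceq U\iff p\le\varphi(U).
$$
It follows that $M$ embeds $L$ as a subposet, and that $\hat0=M(0,\varnothing)$ is the least element. It also follows that $\kappa=M\circ\varphi$ is order preserving and idempotent, with $\kappa(W)\preceq W$ for all $W$.

If $\varphi(W)=(0,\varnothing)$, then all entries of $W$ are in the first row, so $W=\hat0$. Therefore $\kappa$ maps each open interval $(\hat0,U)$ into itself. By \cite[Corollary 10.12]{Bj}, the interval is homotopy equivalent to its image under $\kappa$.

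If $\kappa(U)\ne U$, then $\kappa(U)$ lies in $(\hat0,U)$ and is the greatest element of this image. So the interval is contractible.

If $U=\kappa(U)=M(r,D)$, then the image is $\{M(p):(0,\varnothing)<p<(r,D)\}$. This is the proper part of the lattice $\{0<\cdots<r\}\times2^D$. For $r\le1$ the lattice is Boolean of rank $r+|D|$, and its proper part is a sphere of dimension $r+|D|-2$. For $r\ge2$ the join of the atoms is not the top element, so the proper part is contractible by the crosscut theorem \cite[Theorem 10.8]{Bj}.

Finally, transposition maps $SYT_n^\mu$ to $SYT_n^{\mu^t}$. It reverses the canonical skew weak orders, and it replaces $\varphi(U)=(r,D)$ by $(\gamma-r,[n-1]\setminus D)$. So the reverse of $\preceq$ becomes an admissible order on $SYT_n^{\mu^t}$. The least element of that order transposes to $M(\gamma,[n-1])$, which is therefore $\hat1$. Under this correspondence $(U,\hat1)$ is anti-isomorphic to $(\hat0,U^t)$.
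\end{proof}

\section{Remarks and questions}

\begin{remark}
Theorem~\ref{thm-translation} is sharp in the shape $\mu$, but we do not claim that the bound $n\ge8$ is the best possible. Example~\ref{ex-weak} and the computation reported in \cite{T13} show that a smallest counterexample to the conjecture has between $10$ and $14$ cells.
\end{remark}

\begin{remark}
Theorem~\ref{thm-homotopy} does not extend to all intervals: \cite[Figure 2]{T06} shows intervals in $SYT_8$ with M\"obius function $2$ and $-2$. We have not determined which homotopy types occur among arbitrary intervals.
\end{remark}

\begin{question}
Let $\mu$ have at least three corners. Which tableaux $R$ of shape $\mu$ induce the weakest order $\le_\mu$? Is there also a strongest order among the $\le^R_{weak}$?
\end{question}

\end{document}
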